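# Calibrating Best Subset Selection: When the Orthogonal Design Is Least Favorable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study false selections by best subset selection with a penalty $\lambda$ per variable in Gaussian linear regression. Such penalties are usually calibrated on an orthogonal design. There the probability of selecting anything from pure noise is $1-(1-q)^p$, where $q=\mathbb P(\chi^2_1>\lambda)$. We prove that this value is an upper bound for every design with $p$ columns, of any rank and with any correlations, once $\lambda\ge 2\log p+C_0\log\log(3p)$. Equality holds only for orthogonal designs. If all correlations are at most $1/\lambda$ in absolute value, the same conclusion holds at every level below a universal constant, uniformly in $p$. The proof compares two effects of correlation: marginal exceedances overlap, and groups of columns fit noise that no single column fits. The case of a fixed level and strongly correlated columns remains open.

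## 1 Introduction

Choosing a penalty is a basic step in model selection. Suppose that
$$\mathbf y=\mathbf X\boldsymbol\beta+\sigma\boldsymbol\varepsilon,\qquad \boldsymbol\varepsilon\sim\mathsf N(0,\mathbb I_n),$$
where $\sigma$ is known and $\mathbf X$ is a fixed matrix with unit columns $\mathbf x_1,\dots,\mathbf x_p$. We allow $p>n$. Penalized best subset selection (BSS) minimizes $\mathrm{RSS}_{\mathcal D}/\sigma^2+\lambda|\mathcal D|$ over all models $\mathcal D\subseteq[p]$.

When $p$ is large, $\lambda$ has to account for the size of the search. The risk inflation criterion (RIC) of Foster and George (1994) takes $\lambda=2\log p$. The modified BIC of Bogdan et al. (2004) takes $\lambda=\log n+2\log p+O(1)$, and the extended BIC of Chen and Chen (2008) is closely related. The term $2\log p$ comes from the orthogonal design, where BSS thresholds $p$ independent statistics and its type I error is explicit (Bogdan et al., 2008). The simulation studies of spurious fit by Diehr and Hoflin (1974) and Rencher and Pun (1980) also use uncorrelated predictors as a benchmark. This raises a question: **is the orthogonal calibration valid for every design?**

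For marginal screening the answer is yes, by the inequality of Šidák (1967). For searches over subsets, orthogonality need not be least favorable. Berk et al. (2013) found designs whose largest submodel $t$-statistic has order $\sqrt p$, against $\sqrt{\log p}$ in the orthogonal case. Independence is also not extremal for the smallest absolute coordinate of a Gaussian vector (an example of van Handel in Litvak and Tikhomirov, 2018; see also Kunisky, 2026).

Guarantees for general designs sum tail probabilities over models, as in Birgé and Massart (2001); see Zhang et al. (2026) for recent work on correlated designs. The Gaussian correlation inequality of Royen (2014) replaces this sum by a product. Either way, the models of size two alone add about $p^2e^{-\lambda}/2$ to the bound, so neither method recovers the orthogonal value.

In this paper we answer the question affirmatively for every design once $\lambda$ exceeds the RIC penalty by a term of order $\log\log p$. To our knowledge, this is the first exact comparison of this kind. We do not answer it for all $\lambda$.

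Section 2 sets up the problem, and Section 3 introduces the two quantities that drive the comparison. Section 4 contains the main theorem and examples. All proofs are in the supplementary sections.

**Notation.** We write $[p]=\{1,\dots,p\}$ and assume $p\ge2$. The standard normal density and upper tail are $\varphi$ and $\bar\Phi$. The matrix $\mathbf P_{\mathcal D}$ projects onto the span of the columns in $\mathcal D$. Throughout,
$$\tau=\sqrt\lambda,\qquad q=2\bar\Phi(\tau),\qquad \rho_{ij}=\mathbf x_i^\top\mathbf x_j,\qquad \mu=\max_{i\ne j}|\rho_{ij}|.$$

**Brief summary of main contributions.** Correlation between columns has two opposing effects.

1. *Overlap gain.* Correlated columns tend to cross the threshold together, which lowers the chance that any of them crosses. Proposition 1 bounds this gain from below by a sum over pairs, even in the presence of clusters.
2. *Joint-fit loss.* Several columns can enter together although none would enter alone. Lemmas 1 and 2 bound this loss in terms of the angles between the columns. The bounds vanish for orthogonal columns.

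**Example 1.** Take $\mathbf x_1=\mathbf e_1$ and $\mathbf x_2=\cos\theta\,\mathbf e_1+\sin\theta\,\mathbf e_2$ with $\theta$ small. If $\varepsilon_1\approx0$ and $\varepsilon_2^2$ is slightly above $2\lambda$, both columns are nearly uncorrelated with the noise. Yet BSS selects the pair. Šidák's inequality does not cover this event.

Theorem 1 shows that the gain exceeds the loss whenever $pq\le c(1+\lambda\mu)^{-32}$.

## 2 Penalized best subset selection

Let $\boldsymbol\beta=0$. A *false selection* occurs when a nonempty model beats the empty one, that is, on the event
$$F=\bigl\{\|\mathbf P_{\mathcal D}\boldsymbol\varepsilon\|^2>\lambda|\mathcal D|\ \text{ for some }\mathcal D\ne\varnothing\bigr\}.$$
Put $Z_j=\mathbf x_j^\top\boldsymbol\varepsilon$, and for $J,\mathcal D\subseteq[p]$ define
$$Q_J=\{|Z_j|\le\tau\text{ for all }j\in J\},\qquad V_{\mathcal D}=Q_{\mathcal D}\cap\{\|\mathbf P_{\mathcal D}\boldsymbol\varepsilon\|^2>\lambda|\mathcal D|\}.$$
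On $V_{\mathcal D}$, the model $\mathcal D$ beats the empty model although none of its members does. Clearly
$$\mathbb P(F)\le 1-\mathbb P(Q_{[p]})+\sum_{|\mathcal D|\ge2}\mathbb P(V_{\mathcal D}).\tag{1}$$
For an orthogonal design every $V_{\mathcal D}$ is empty, and $\mathbb P(F)=1-(1-q)^p$.

## 3 Overlap gain and joint-fit loss

### 3.1 Two columns

Define
$$A(\rho)=\frac1\pi\int_0^{|\rho|}\frac{e^{-\lambda/(1+s)}-e^{-\lambda/(1-s)}}{\sqrt{1-s^2}}\,ds,\qquad B(\rho)=\frac1\pi\int_0^{|\rho|}\frac{e^{-\lambda}-e^{-\lambda/(1-s)}}{\sqrt{1-s^2}}\,ds.$$

**Lemma 1.** *If $|\rho_{ij}|<1$, then $\mathbb P(Q_{\{i,j\}})=(1-q)^2+A(\rho_{ij})$ and $\mathbb P(V_{\{i,j\}})=B(\rho_{ij})$.*

Since $B\le A$, the orthogonal design is least favorable for $p=2$ and every $\lambda$. The two effects have the same order, however: $B(\rho)/A(\rho)\to1/2$ as $\rho\to0$. A proof for general $p$ must therefore recover more than half of the gain from weakly correlated pairs.

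### 3.2 Loss from larger models

**Lemma 2.** *Let $\lambda\ge4$, and let $\mathcal D$ index $k\ge2$ linearly independent columns. If $m_{\mathcal D}$ is the largest absolute correlation between two of them, then*
$$\mathbb P(V_{\mathcal D})\le(8k\lambda m_{\mathcal D}\,q)^k.$$

### 3.3 Gain from many columns

The gains $A(\rho_{ij})$ do not simply add up. Among $p$ nearly identical columns their sum has order $p^2q$, whereas the total gain is at most $pq$. They do add up after truncation. For a parameter $T$, put
$$\rho_0=\frac{2\log T}{\lambda},\qquad w(\rho)=\begin{cases}A(\rho),&|\rho|\le\rho_0,\\ 2Te^{-\lambda}/\lambda,&|\rho|>\rho_0.\end{cases}$$

**Proposition 1.** *There is a universal constant $T_0$ with the following property. Suppose that $\mathbf X$ has full column rank and*
$$T_0\le T\le\lambda,\qquad \mu\le T/\lambda,\qquad pq\le T^{-32}.\tag{2}$$
*Then*
$$\mathbb P(Q_{[p]})\ge(1-q)^p+0.79\sum_{i<j}w(\rho_{ij}).$$

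The choice $T=\lambda$ places no restriction on the correlations. Normal comparison inequalities such as those of Li and Shao (2002) bound gaps of this kind from above by sums over pairs. Proposition 1 gives a lower bound. Its proof starts from the same tool, the identity of Plackett (1954), and also uses a facet argument of Nazarov (2003).

## 4 Theoretical properties of penalized BSS

### 4.1 The orthogonal design is least favorable

**Theorem 1.** *There is a universal constant $c>0$ such that, for every design with*
$$pq\le c\,(1+\lambda\mu)^{-32},\tag{3}$$
*we have*
$$\mathbb P(F)\le1-(1-q)^p-\frac{q^2}{30}\sum_{i<j}\min\{\lambda^2\rho_{ij}^2,\ \lambda|\rho_{ij}|\}.$$

The theorem has no rank or eigenvalue condition. Since $\mu\le1$, it gives a statement free of any assumption on the design.

**Corollary 1.** *There is a universal constant $C_0$ such that, if $\lambda\ge2\log p+C_0\log\log(3p)$, then*
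$$\mathbb P(F)\le1-(1-q)^p$$
*for every $n$ and every design. Equality holds if and only if the columns are orthogonal.*

This range misses the smallest useful penalties only by $O(\log\log p)$. Indeed, for $\lambda\le2\log p-2\log\log p$, the false selection probability of the orthogonal design tends to one as $p\to\infty$.

The comparison also controls overfitting of a nonzero signal.

**Corollary 2.** *Let $\boldsymbol\beta$ have support $\mathcal S$, and let $\lambda$ be as in Corollary 1. For every design, the probability that some strict superset of $\mathcal S$ has a smaller criterion value than $\mathcal S$ is at most $1-(1-q)^{p-|\mathcal S|}$.*

### 4.2 Illustrative examples

**Modified BIC.** For $\lambda=\log n+2\log p+O(1)$, Corollary 1 applies once $n$ exceeds a fixed power of $\log(3p)$. The type I error computed for orthogonal columns is then an upper bound for all designs. In this regime the union bound already gives $pq\{1+O(\lambda pq)\}$. Corollary 1 removes the error term and identifies the exact worst case.

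**Fixed level.** Choose $\lambda$ so that $1-(1-q)^p=\alpha\le1/2$. Then $pq\le2\alpha$. Theorem 1 gives $\mathbb P(F)\le\alpha$ for every design with $\mu\le1/\lambda$, provided that $\alpha\le2^{-33}c$. This range of levels does not depend on $p$. The union bound is useless here for large $p$, because its term $\binom p2e^{-\lambda}$ has order $\lambda\alpha^2$.

**RIC.** For $\lambda=2\log p$ we have $pq\le(2\log p)^{-1/2}$. Theorem 1 therefore applies for all large $p$ when $\mu=O(1/\log p)$.

## 5 Conclusion

We have shown that the orthogonal design maximizes the false selection probability of penalized BSS under condition (3). This covers every design once $\lambda\ge2\log p+C_0\log\log(3p)$.

Two limitations remain. First, the constants are not optimized and are too conservative for numerical use. Second, we have not proved the comparison for all penalties. In particular, AIC is not covered, nor are RIC and fixed-level calibrations on strongly correlated designs with large $p$. In those cases the sum in (1) can diverge, and a proof would have to exploit overlaps among the events $V_{\mathcal D}$.

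## Supplementary sections

## S1 Proofs of the main results

We use the standard facts (T1)–(T4) listed in Section S2.

### S1.1 Proof of Lemma 1

The standard bivariate normal density with correlation $s$ satisfies
$$\varphi_2(\pm\tau,\tau;s)=\frac{e^{-\lambda/(1\pm s)}}{2\pi\sqrt{1-s^2}}.\tag{S1}$$
The first identity of the lemma follows by integrating (T1).

For the second, write $|\rho_{ij}|=\sin\omega$ and project $\boldsymbol\varepsilon$ onto the plane of the two columns. The projection has a uniform angle and an independent radius $R$, with $\mathbb P(R^2>t)=e^{-t/2}$.

On a circle of radius $R>\sqrt2\,\tau$, the complement of $Q_{\{i,j\}}$ consists of four arcs of half-width $h=\arccos(\tau/R)>\pi/4$. Their centers are spaced alternately by $\pi/2-\omega$ and $\pi/2+\omega$. The uncovered fraction of the circle is therefore
$$\frac{(\pi/2+\omega-2h)_+}{\pi}=\frac1\pi\int_0^\omega\mathbb 1\Bigl\{h<\frac\pi4+\frac u2\Bigr\}\,du.$$
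The condition $h<\pi/4+u/2$ is equivalent to $R^2<2\lambda/(1-\sin u)$. Taking the expectation over $\{R^2>2\lambda\}$ and substituting $s=\sin u$ gives $B(\rho_{ij})$. ∎

### S1.2 Proof of Lemma 2

Write $m=m_{\mathcal D}$. By (T4), $e^{-\lambda/2}\le2\tau q$.

If $km\ge1/2$, the Chernoff bound gives
$$\mathbb P(V_{\mathcal D})\le\mathbb P(\chi_k^2>k\lambda)\le(\sqrt e\,\tau e^{-\lambda/2})^k\le(4\sqrt e\,k\lambda mq)^k.$$

If $km<1/2$, the Gram matrix $\mathbf G$ of these columns has all eigenvalues at least $1-km>1/2$. We have $\|\mathbf P_{\mathcal D}\boldsymbol\varepsilon\|^2=Z_{\mathcal D}^\top\mathbf G^{-1}Z_{\mathcal D}$. So on $V_{\mathcal D}$ the density of $Z_{\mathcal D}$ is at most $\pi^{-k/2}e^{-k\lambda/2}$, and $\sum_{i\in\mathcal D}Z_i^2\ge(1-km)k\lambda$.

Since $\lambda-Z_i^2\ge\tau(\tau-|Z_i|)\ge0$ on $V_{\mathcal D}$, it follows that $\sum_{i\in\mathcal D}(\tau-|Z_i|)\le k^2m\tau$. This region has volume at most $2^k(k^2m\tau)^k/k!\le(2ekm\tau)^k$. Hence
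$$\mathbb P(V_{\mathcal D})\le\Bigl(\frac{4e}{\sqrt\pi}\,k\lambda mq\Bigr)^k.$$
Both $4\sqrt e$ and $4e/\sqrt\pi$ are less than $8$. ∎

### S1.3 Proof of Proposition 1

Put
$$L=\log T,\qquad U=e^{-\lambda}/\lambda,\qquad \delta=T^{-29}.$$
We take $T_0$ large enough for all the numerical inequalities below. Since $\lambda\ge T$, the quantities $\rho_0$, $L/\tau$ and $L^2/\lambda$ tend to zero uniformly as $T_0\to\infty$. By (T4), $q^2\le U\le4q^2$.

**Step 0: estimates for $A$ and $B$.** We have
$$e^{-\lambda/(1+t)}-e^{-\lambda}\ge\frac{\lambda t\,e^{-\lambda}}{1+t},\qquad e^{-\lambda}-e^{-\lambda/(1-t)}\le\frac{\lambda t\,e^{-\lambda}}{1-t}.$$
For $0\le t\le1/100$, these give
$$A'(t)\ge\tfrac14\lambda^2Ut,\qquad A(t)\ge\tfrac18\lambda^2Ut^2,\qquad B(t)\le0.51A(t).\tag{S2}$$
Restricting the integral that defines $A(\rho_0)$ to $[\rho_0-1/\lambda,\rho_0]$ gives
$$A(\rho_0)\ge\frac U\pi\bigl(T^2e^{-1-4L^2/\lambda}-1\bigr)\ge\frac{T^2U}{10}.\tag{S3}$$
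In the other direction, $A(\rho_0)\le\rho_0e^{-\lambda+\lambda\rho_0}=2LT^2U$. Thus $w\le T^3U/8$.

**Step 1: removing one column at a time.** For $j\notin J$, define
$$g_j(J)=\mathbb P(Q_{J\cup\{j\}})-(1-q)\mathbb P(Q_J)=q\,\mathbb P(Q_J)-\mathbb P(|Z_j|>\tau,\ Q_J).$$
If $J'\subseteq J$, then $Q_J\subseteq Q_{J'}$ and $\mathbb P(Q_J)\ge\mathbb P(Q_{J'})-|J\setminus J'|\,q$. Hence
$$g_j(J)\ge g_j(J')-|J\setminus J'|\,U.\tag{S4}$$

We will prove that every nonempty $R\subseteq[p]$ contains an index $j$ with
$$g_j(R\setminus j)\ge0.8\sum_{l\in R\setminus j}w(\rho_{jl}).\tag{S5}$$
This suffices. Start from $R=[p]$ and repeatedly remove such an index. Each pair is counted once, so
$$\mathbb P(Q_{[p]})\ge(1-q)^p+0.8\,(1-q)^p\sum_{i<j}w(\rho_{ij}),$$
and $(1-q)^p\ge1-pq\ge0.99$.

**Step 2: crowded columns.** Call $l\in R$ *crowded* if
$$\mathbb P\Bigl(\max_{m\in R\setminus l}|Z_m|>\tau\ \Big|\ Z_l=\tau\Bigr)>\delta.$$
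By (T3), the same inequality then holds given $Z_l=x$, for every $|x|\ge\tau$. Since $\mathbb P(Q_{R\setminus l})\ge1-pq$, we get
$$g_l(R\setminus l)\ge q(\delta-pq)\ge q\delta/2.$$
On the other hand,
$$\sum_{m\in R\setminus l}w(\rho_{lm})\le pT^3U/8\le T^3pq^2/2\le q\delta/2.$$
So a crowded index satisfies (S5). From now on we assume that $R$ has no crowded index.

**Step 3: lowering the threshold.** We claim that for $l\in R$ and $0\le\epsilon\le1$,
$$\mathbb P\Bigl(\max_{m\in R\setminus l}|Z_m|>\tau-\epsilon\ \Big|\ Z_l=\tau\Bigr)\le2\delta e^{2\epsilon\tau}.\tag{S6}$$

Index the variables $\pm Z_m$ by $f$. Given $Z_l=\tau$, each has the form $r_f\tau+\sqrt{1-r_f^2}\,\xi_f$, where $r_f=\pm\rho_{lm}$ and $\xi_f$ is standard normal.

At most $p$ of them have $r_f<0$. Each of these exceeds $\tau-\epsilon$ with probability at most $\bar\Phi(\tau-\epsilon)\le e^{2\epsilon\tau}q$, by (T4). Together they contribute at most $\delta e^{2\epsilon\tau}$.

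For $r_f\ge0$, the exceedance is the half-space $\{\xi_f>h_f-\epsilon\Delta_f\}$, where
$$h_f=\tau\sqrt{\frac{1-r_f}{1+r_f}},\qquad\Delta_f=\frac1{\sqrt{1-r_f^2}}.$$
Since $l$ is not crowded, $\bar\Phi(h_f)\le\delta$, and so $h_f\ge1$. Therefore $\Delta_f(h_f+1)\le2\Delta_fh_f\le2\tau$.

Let $u(\epsilon)$ be the probability of the union of these half-spaces, so that $u(0)\le\delta$. Let $\pi_f$ be the conditional probability, given $\xi_f=h_f-\epsilon\Delta_f$, of lying in none of the other half-spaces. Then
$$u'(\epsilon)=\sum_f\Delta_f\,\varphi(h_f-\epsilon\Delta_f)\,\pi_f.$$

We now use Nazarov's argument. Write $\xi_f=\langle v_f,\zeta\rangle$ with unit vectors $v_f$ and a standard Gaussian vector $\zeta$. The complement of the union is a polyhedron. The outward normal rays from the relative interior of its facet $f$ sweep out a set of measure $\bar\Phi(h_f-\epsilon\Delta_f)\pi_f$. These sets lie in the union, and they are disjoint because nearest points in a convex set are unique. Hence
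$$\sum_f\bar\Phi(h_f-\epsilon\Delta_f)\,\pi_f\le u(\epsilon).$$
By (T4), $\varphi(h_f-\epsilon\Delta_f)\le(h_f+1)\,\bar\Phi(h_f-\epsilon\Delta_f)$. So $u'\le2\tau u$, and $u(\epsilon)\le\delta e^{2\epsilon\tau}$. This proves (S6).

**Step 4: a weakly correlated column.** Let $J\subseteq R$. Let $W$ be standard normal, with $(W,Z_J)$ a nondegenerate Gaussian vector. Suppose that $r_l=\operatorname{Cov}(W,Z_l)$ satisfies $|r_l|\le2\rho_0$ for all $l\in J$. We claim that
$$\mathbb P(|W|\le\tau,\ Q_J)-(1-q)\mathbb P(Q_J)\ge0.9\sum_{l\in J}A(r_l).\tag{S7}$$

Changing the signs of the $Z_l$ affects neither the claim nor the hypotheses, so assume $r_l\ge0$. For $s\in[0,1]$, put $W_s=sW+\sqrt{1-s^2}\,W'$ with $W'$ an independent standard normal variable. Define
$$\Psi(s)=\mathbb P(|W_s|\le\tau,\ Q_J),\qquad\psi_l(x)=\mathbb P(Q_{J\setminus l}\mid Z_l=\tau,\ W_s=x).$$
The left side of (S7) equals $\Psi(1)-\Psi(0)$. By (S1), we have $2\varphi_2(-\tau,\tau;sr_l)\le e^{-\lambda}$. So (T1) gives
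$$\Psi'(s)\ge\sum_lr_lA'(sr_l)\,\psi_l(\tau)-e^{-\lambda}\int_{-\tau}^{\tau}\sum_lr_l|\psi_l'(x)|\,dx.\tag{S8}$$
We show that $\psi_l$ is close to one and that the last term is negligible.

*Conditional exceedances.* Given $Z_l=\tau$, regression on $W_s$ gives
$$Z_m=\rho_{lm}\tau+b_{lm}(W_s-sr_l\tau)+\zeta_m,\qquad b_{lm}=\frac{s(r_m-\rho_{lm}r_l)}{1-s^2r_l^2},$$
where the vector $(\zeta_m)$ is independent of $W_s$. Note that $|b_{lm}|\le1.01\,s(r_l+r_m)$.

Fix $|x|\le\tau$. With conditional probability at least $1/2$, we have $|W_s-sr_l\tau|\le1$. On this event $|W_s-x|\le1.1\tau$, so replacing $W_s$ by $x$ changes each $Z_m$ by at most $9L/\tau$. Put
$$H_{l,x}(t)=\mathbb P\Bigl(\max_{m\in J\setminus l}|Z_m|\le t\ \Big|\ Z_l=\tau,\ W_s=x\Bigr).$$
Applying (S6) with $\epsilon=10L/\tau$ yields
$$1-H_{l,x}(\tau-1/\tau)\le4\delta T^{20}=4T^{-9}=:\delta_1.$$
In particular, $\psi_l(x)\ge1-\delta_1$. Moreover, $H_{l,x}$ is log-concave by (T3), so
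$$H_{l,x}'(\tau)\le-\tau\log(1-\delta_1)\le2\tau\delta_1.$$

*Row and column sums.* Condition on $Z_l=\tau$ and $W_s=x$. Let $d^\pm_{lm}(x)$ be the conditional density of $Z_m$ at $\pm\tau$, multiplied by the conditional probability of $Q_{J\setminus\{l,m\}}$ given also $Z_m=\pm\tau$. Put $d_{lm}=d^+_{lm}+d^-_{lm}$. Differentiating the probability of a box gives
$$\sum_md_{lm}(x)=H'_{l,x}(\tau)\le2\tau\delta_1,\qquad|\psi_l'(x)|\le\sum_m|b_{lm}|\,d_{lm}(x).\tag{S9}$$

Let $f_l(x)$ be the density of $Z_l$ at $\tau$ given $W_s=x$. Writing joint densities in two ways, and using central symmetry, we get
$$f_l(x)\,d^+_{lm}(x)=f_m(x)\,d^+_{ml}(x),\qquad f_l(x)\,d^-_{lm}(x)=f_m(-x)\,d^-_{ml}(-x).$$
For $|x|\le\tau$, the exponent $(\tau-sr_lx)^2/\{2(1-s^2r_l^2)\}$ in $f_l(x)$ lies between
$$\frac\lambda2(1-2\rho_0)^2\qquad\text{and}\qquad\frac\lambda2\cdot\frac{1+2\rho_0}{1-2\rho_0}.$$
These bounds differ by $8L+O(L^2/\lambda)$. Hence $f_m(\pm x)/f_l(x)\le2T^8$, and (S9) gives
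$$\sum_ld_{lm}(x)\le8\tau T^8\delta_1.$$

*The error term.* Since $r_l(r_l+r_m)\le\frac32r_l^2+\frac12r_m^2$, the row and column sums give
$$\sum_lr_l|\psi_l'(x)|\le5s\tau T^8\delta_1\sum_lr_l^2.$$
By (S2), the last term of (S8) is therefore at most
$$10T^8\delta_1\,s\lambda^2U\sum_lr_l^2\le40T^8\delta_1\sum_lr_lA'(sr_l).$$
Since $\delta_1+40T^8\delta_1\le164/T\le0.1$, we obtain $\Psi'(s)\ge0.9\sum_lr_lA'(sr_l)$. Integrating over $s$ proves (S7).

**Step 5: an arbitrary column.** Fix any $j\in R$. Split $R\setminus j$ into
$$J=\{l:|\rho_{jl}|\le\rho_0\},\qquad K=\{l:|\rho_{jl}|>\rho_0\}.$$
By (S4), and (S7) with $W=Z_j$,
$$g_j(R\setminus j)\ge0.9\sum_{l\in J}A(\rho_{jl})-|K|\,U.\tag{S10}$$
If $K$ is empty, this proves (S5).

Otherwise, divide $K$ into the classes
$$K_i=\{l\in K:2^i\rho_0<|\rho_{jl}|\le2^{i+1}\rho_0\},\qquad i\ge0.$$
Since $\mu\le T/\lambda$, at most $2L$ classes are nonempty. Choose $i$ with $|K_i|\ge|K|/(2L)$, and put
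$$J'=\{l\in R\setminus j:|\rho_{jl}|\le2^{i+1}\rho_0\},\qquad W=2^{-i}Z_j+\sqrt{1-4^{-i}}\,W'',$$
where $W''$ is an independent standard normal variable.

The correlations of $W$ are at most $2\rho_0$ in absolute value on $J'$, and exceed $\rho_0$ in absolute value on $K_i$. By (T2), replacing $Z_j$ by $W$ does not increase $g_j(J')$. So (S4), (S7) and (S3) give
$$g_j(R\setminus j)\ge0.9\,|K_i|A(\rho_0)-|K|\,U\ge\Bigl(\frac{0.9\,T^2}{20L}-1\Bigr)|K|\,U\ge30\,T|K|\,U.\tag{S11}$$
Combining (S10) and (S11) with weights $0.9$ and $0.1$, we find
$$g_j(R\setminus j)\ge0.81\sum_{l\in J}A(\rho_{jl})+(3T-0.9)|K|\,U\ge0.8\sum_{l\in R\setminus j}w(\rho_{jl}).$$
This is (S5). ∎

### S1.4 Proof of Theorem 1

Let $T=\max\{T_0,\lambda\mu\}$ and $c=\min\{T_0^{-32},\ \mathbb P(\chi_1^2>T_0)\}$. Condition (3) forces $\lambda\ge T_0$, and it implies (2). We keep the notation of Section S1.3, and first assume that $\mathbf X$ has full column rank.

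**Models with at least three columns.** We have
$$m_{\mathcal D}^k\le\mu^{k-2}\sum_{i<j,\ i,j\in\mathcal D}\rho_{ij}^2,$$
and each pair lies in at most $p^{k-2}/(k-2)!$ models of size $k$. Also $k^k/(k-2)!\le k^2e^k$. Lemma 2 and the bound $Tpq\le T^{-31}$ then give
$$\sum_{|\mathcal D|\ge3}\mathbb P(V_{\mathcal D})\le\lambda^2q^2\sum_{i<j}\rho_{ij}^2\ \sum_{k\ge3}k^2(8e)^k(Tpq)^{k-2}\le\frac{\lambda^2U}{T^2}\sum_{i<j}\rho_{ij}^2.$$

**Total loss.** By Lemma 1, the sum in (1) is at most $\sum_{i<j}\ell(\rho_{ij})$, where
$$\ell(\rho)=B(\rho)+T^{-2}\lambda^2U\rho^2.$$
If $|\rho|\le\rho_0$, then (S2) gives $\ell(\rho)\le0.52A(\rho)$. If $\rho_0<|\rho|\le T/\lambda$, then
$$B(\rho)\le\frac{e^{-\lambda}}\pi\arcsin|\rho|\le\frac{TU}2,$$
and so $\ell(\rho)\le TU$. In both cases $\ell\le0.52\,w$.

**Comparison.** Combining (1) with Proposition 1 gives
$$\mathbb P(F)\le1-(1-q)^p-0.27\sum_{i<j}w(\rho_{ij}).$$
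By (S2) and the definition of $w$, we have $w(\rho)\ge\frac18q^2\min\{\lambda^2\rho^2,\lambda|\rho|\}$ for $|\rho|\le T/\lambda$. Since $0.27/8>1/30$, the theorem follows in this case.

**Arbitrary rank.** For $t>0$, replace $\mathbf x_j$ by $(\mathbf x_j,t\mathbf e_j)/\sqrt{1+t^2}\in\mathbb R^{n+p}$, and append $p$ independent standard normal coordinates to the noise. The new design has full column rank. Its correlations are $\rho_{ij}/(1+t^2)$, so it satisfies (3). Let $F_t$ be its false selection event.

The formula
$$\|\mathbf P_{\mathcal D}\boldsymbol\varepsilon\|^2=\sup_{\mathbf b}\bigl\{2\boldsymbol\varepsilon^\top\mathbf X_{\mathcal D}\mathbf b-\|\mathbf X_{\mathcal D}\mathbf b\|^2\bigr\}$$
shows that the fit is lower semicontinuous in the design. Thus $F$ implies $F_t$ for all small $t$. Fatou's lemma gives $\mathbb P(F)\le\liminf_{t\to0}\mathbb P(F_t)$, which completes the proof. ∎

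### S1.5 Proofs of Corollaries 1 and 2

We have $q\le e^{-\lambda/2}$ and $\mu\le1$. So (3) holds whenever
$$\lambda-64\log(1+\lambda)\ge2\log p+2\log(1/c).$$
The left side is increasing for $\lambda\ge63$. At $\lambda=2\log p+C_0\log\log(3p)$, we have $1+\lambda\le(3+C_0)\log(3p)$. Since $\log\log(3p)\ge1/2$, the displayed inequality holds once $C_0$ is a large enough constant. The bound in Theorem 1 is strictly below $1-(1-q)^p$ unless every $\rho_{ij}$ vanishes. This proves Corollary 1.

For Corollary 2, let $\mathcal D\supseteq\mathcal S$. Then
$$\mathrm{RSS}_{\mathcal S}-\mathrm{RSS}_{\mathcal D}=\sigma^2\|(\mathbf P_{\mathcal D}-\mathbf P_{\mathcal S})\boldsymbol\varepsilon\|^2,$$
and $\mathbf P_{\mathcal D}-\mathbf P_{\mathcal S}$ projects onto the span of the vectors $(\mathbb I_n-\mathbf P_{\mathcal S})\mathbf x_j$, $j\in\mathcal D\setminus\mathcal S$. Discard the zero vectors among these, since they only add to the penalty, and normalize the rest. The event in question is the false selection event of the resulting design, which has at most $p-|\mathcal S|$ columns. Corollary 1 applies if at least two columns remain, and otherwise the claim is immediate. ∎

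## S2 Technical lemmas

**(T1)** (Plackett, 1954.) Let $(W,Z_J)$ be a nondegenerate centered Gaussian vector with unit variances. The derivative of $\mathbb P(|W|\le\tau,\ Q_J)$ with respect to $r=\operatorname{Cov}(W,Z_l)$ is
$$2\varphi_2(\tau,\tau;r)\,\mathbb P(Q_{J\setminus l}\mid W=\tau,Z_l=\tau)-2\varphi_2(-\tau,\tau;r)\,\mathbb P(Q_{J\setminus l}\mid W=-\tau,Z_l=\tau).$$

**(T2)** (Šidák, 1968; Jogdeo, 1970.) Let $(W,Z_J)$ be a centered Gaussian vector with unit variances, and let $W'$ be an independent standard normal variable. Then $\mathbb P(|tW+\sqrt{1-t^2}\,W'|\le\tau,\ Q_J)$ is nondecreasing in $t\in[0,1]$.

**(T3)** (Anderson, 1955; Prékopa, 1973.) Let $Y$ be a centered Gaussian vector and $v$ a fixed vector. Then $\mathbb P(\|Y+xv\|_\infty\le\tau)$ is nonincreasing in $|x|$, and $\mathbb P(\|Y+v\|_\infty\le t)$ is log-concave in $t$.

**(T4)** (Mills' ratio.) For $t>0$, we have $t\varphi(t)/(1+t^2)\le\bar\Phi(t)\le\varphi(t)/t$. For every real $t$, we have $\varphi(t)\le(t_++1)\,\bar\Phi(t)$.
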